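# Irreducibility of the Gorenstein locus of the Hilbert scheme of at most 59 points in $\mathbb P^4$ and at most 37 points in $\mathbb P^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field of characteristic $0$, we prove that the Gorenstein locus $\mathcal Hilb^G_d(\mathbb P^N)$ is irreducible for $N=4$, $d\le59$ and for $N=5$, $d\le37$. The best published bound in both cases is $d\le14$. For $N=5$ the locus is reducible when $d\ge42$, so only four degrees remain undecided.

## 1. Introduction and notation

We work over an algebraically closed field $k$ of characteristic $0$. The Gorenstein subschemes form an open set $\mathcal Hilb^G_d(\mathbb P^N)$ in the Hilbert scheme of $d$ points. This set is irreducible exactly when all its members are *smoothable*, i.e. limits of reduced schemes.

It is classical that this holds for $N\le3$. For arbitrary $N$, Casnati and Notari proved it for $d\le10$ in [C–N1] and for $d=11$ in [C–N2]. After Jelisiejew's treatment of the Hilbert function $(1,5,5,1)$ in [Je1], it was proved in [C–J–N] for $d\le13$, and for $d=14$, $N\le5$.

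The locus is reducible for $d\ge14$, $N\ge6$ (see [I–K], Lemma 6.21). Thus only $N=4$ and $N=5$ are open. In these cases Iarrobino's compressed algebras give reducibility for $d\ge140$ and $d\ge42$ respectively (see [B–B], Section 6, and the survey [Je2]).

**Main Theorem.** *The scheme $\mathcal Hilb^G_d(\mathbb P^4)$ is irreducible for $d\le59$, and $\mathcal Hilb^G_d(\mathbb P^5)$ is irreducible for $d\le37$.*

We do not determine the exact thresholds. For $N=5$ the degrees $38\le d\le41$ are left open.

Instead of classifying Gorenstein algebras, we classify the possible integral closures of the ideal of a minimal counterexample. In Section 2 we show that this closure has colength at most $d/2$ and that its Rees valuations have small log discrepancy. We also give there a criterion for splitting off several points at once. Section 3 settles $N=4$, and Sections 4 and 5 settle $N=5$. No computer calculation is used.

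Splitting off a point along a smooth curve is the idea behind the ray families of [C–J–N], and Lemma 2.2 carries it over to singular arcs. Lemma 2.3 is the familiar device of moving a generalized divisor on a Gorenstein curve. The weights in Lemma 3.1 are Reid's [Re]. The skew form in Proposition 3.4 is a variant of the Young flattenings of Landsberg and Ottaviani.

### Notation

Let $S$ be the polynomial ring in $N$ variables, $\mathfrak m$ the ideal of the origin, and $\lambda(J)=\dim_kS/J$. Angle brackets around a list of elements denote their span. When the variables carry weights, $S_j$ is the piece of weight $j$, $\mathfrak a_j=\bigoplus_{i\ge j}S_i$, and $J_j$ is the image of $J\cap\mathfrak a_j$ in $S_j$.

For a linear functional $F\in S^*$ put $(aF)(b)=F(ab)$, $I_F=\{a\mid aF=0\}$ and $\operatorname{rk}F=\dim SF$. The finite Gorenstein subschemes of $\mathbb A^N$ are the schemes $Z_F=\operatorname{Spec}S/I_F$ with $\operatorname{rk}F<\infty$. For $J\supseteq I_F$ we have $\lambda(J)+\lambda(I_F:J)=\operatorname{rk}F$. A functional vanishing on $JJ'$ has rank at most $\lambda(J)+\lambda(J')$.

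An *arc* $\gamma$ is a nonconstant parametrized curve through the origin, truncated to a polynomial curve when convenient. We write $e_i(a)$ for the coefficient of $t^i$ in $a(\gamma(t))$.

Valuations are divisorial and centred at the origin, and $A(v)$ is the log discrepancy. Since $\bigwedge d\varphi_i/\varphi_i$ has at most a simple pole along any divisor,
$$A(v)\ge v(\varphi_1)+\dots+v(\varphi_N)-v\big(\operatorname{Jac}(\varphi_1,\dots,\varphi_N)\big).\tag{1.1}$$

For integral closure see [S–H]. It can be tested on arcs or on Rees valuations. Put $\mathfrak F(K)=\operatorname{Proj}\bigoplus K^n/\mathfrak mK^n$. A subideal of an $\mathfrak m$-primary ideal $K$ is a reduction of $K$ at the origin if and only if it has no zero on $\mathfrak F(K)$. The leading coefficient of $K$ along an arc is a point of $\mathfrak F(K)$.

We use the theorem of [A–H]: $m$ general double points of $\mathbb P^n$ impose the expected number of conditions on forms of degree $j\ge3$, unless $(n,j,m)$ is $(2,4,5)$, $(3,4,9)$, $(4,3,7)$ or $(4,4,14)$.

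## 2. Reduction to the integral closure

Fix $N$, and let $d$ be the least degree of a nonsmoothable Gorenstein subscheme of $\mathbb A^N$. It is unchanged by passing to a larger algebraically closed field. Let $\Omega$ be the open set of nonsmoothable Gorenstein schemes of degree $d$. Each of them is supported at one point.

From now on $Z=Z_F\in\Omega$ is supported at the origin, $I=I_F$, and $K$ is the integral closure of $I$.

**Lemma 2.1.** *Let $G_t$ be a family of functionals over a smooth curve, with $\operatorname{rk}G_0=d$. Suppose that for general $t$ it is the sum of $G'_t$ and a combination of $m\ge1$ evaluations at points, where $\operatorname{rk}G'_t\le d-m$. Then $Z_{G_0}$ is smoothable.*

*Proof.* Let $b_1,\dots,b_d$ be a basis modulo $I_{G_0}$. The matrix $(G_t(b_ib_j))$ is invertible near $0$ and $\operatorname{rk}G_t\le d$, so the $Z_{G_t}$ form a flat family. The general one lies in the union of $Z_{G'_t}$ and $m$ points. By degree it is their disjoint union, which is smoothable. ∎

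**Lemma 2.2.** *We have $I:K\subseteq K$. Hence the form $F(ab)$ on $K$ has rank $r=d-2\lambda(K)\ge0$.*

*Proof.* On $SF=I^\perp$ consider the form $\beta(aF,bF)=F(ab)$. The space $K^\perp=(I:K)F$ is spanned by the $e_i$ with $i<\operatorname{ord}_\gamma I$, over all arcs $\gamma$. We must show that it is isotropic.

We use two remarks. First, $ae_j$ is a combination of the $e_i$ with $i\le j-\operatorname{ord}_\gamma a$. Second, let $M\subseteq SF$ be a subspace and $\mathfrak u=\{a\mid aF\in M\}$. If $\mathfrak u(F+G)\subsetneq M$, then $\operatorname{rk}(F+G)<d$.

*One arc.* Put $\nu=\operatorname{ord}_\gamma I$ and $M=\langle e_0,\dots,e_{\nu-1}\rangle$. Suppose that $\beta(e_p,e_q)\ne0$, with $p,q<\nu$ and $\sigma=p+q$ minimal. Let $\alpha\le p$ be the least index such that $e_\alpha$ is not orthogonal to $M$. Then $\sigma<\alpha+\nu$.

Take any $G=\sum_{j\le\sigma}\mu_je_j$ with $\mu_\sigma=\mu:=-1/\beta(e_p,e_q)$. Elements of $\mathfrak u$ have order at least $\alpha$, so $\mathfrak u(F+G)\subseteq M$. Choose $a_i$ with $a_iF=e_i$. Its order is at least $\min(\sigma-i,\nu)$. Therefore $I,a_0,\dots,a_{p-1}$ send $F+G$ into $\langle e_0,\dots,e_{p-1}\rangle$, and so does $a_p$ by the choice of $\mu$. That span does not contain $e_p$, so $\mathfrak u(F+G)\ne M$ by dimension. Now Lemma 2.1 applies to
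$$F-\mu\sum_{j>\sigma}\varepsilon^{j-\sigma}e_j=F+\mu\sum_{j\le\sigma}\varepsilon^{j-\sigma}e_j-\mu\varepsilon^{-\sigma}\operatorname{ev}_{\gamma(\varepsilon)},$$
a contradiction.

*Two arcs.* Suppose that $c=\beta(e_p,e'_q)\ne0$ with $p+q$ minimal. Let $M=\langle e_0,\dots,e_p,e'_0,\dots,e'_q\rangle$. Its radical $M_0$ is spanned by these elements other than $e_p,e'_q$. For $G=se'_{2q}+\sum_{j\le2p}\mu_je_j$ and $a\in\mathfrak u$,
$$a(F+G)\equiv aF+\mu_{2p}\beta(aF,e_p)e_p+s\beta(aF,e'_q)e'_q\pmod{M_0}.$$
So $\operatorname{rk}(F+G)<d$ when $\mu_{2p}=\mu:=1/(sc^2)$. Apply Lemma 2.1 to $F+se'_{2q}-\mu\sum_{j>2p}s^{2(j-2p)}e_j$, which tends to $F$ as $s\to0$. ∎

**Lemma 2.3.** *Let $\mathfrak c\subset I$ be such that $O=(S/\mathfrak c)_{\mathfrak m}$ is Gorenstein of dimension $1$. Let $\varphi$ be a fraction with $\varphi I\subseteq O$. Then $(1+t\varphi)I\subseteq O[[t]]$ defines a flat deformation of $Z$ inside $V(\mathfrak c)$. If $O$ is reduced, then $\varphi$ has no pole on any branch.*

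*Proof.* The map $1+t\varphi\colon IO[[t]]\to O[[t]]$ is injective modulo $t$, so its cokernel is free of rank $d$ over $k[[t]]$. If $\varphi$ has a pole on a branch, then $t=-1/\varphi$ gives a point of the generic fibre at a smooth point of the curve. That fibre has a curvilinear component, so it is smoothable by the minimality of $d$. This contradicts $Z\in\Omega$. ∎

For a valuation $v$ write $\nu=v(K)$ and
$$\delta(v)=A(v)-(N-3)\nu .$$

**Proposition 2.4.** *Every Rees valuation of $K$ satisfies $\delta(v)\le1$. Moreover $F(a)=0$ whenever $v(a)\ge2\nu+1-\delta(v)$ for all Rees valuations $v$. In particular, if they all have $\delta(v)=1$, then $K^2\subseteq I$.*

*Proof.* Take general $f_1,\dots,f_{N-1}\in I$. They define a reduced curve $C$. By Bertini's theorem on a log resolution of $I$, each branch of $C$ at the origin meets a Rees divisor transversally at a general point, and every Rees divisor occurs. The generator $\omega=\operatorname{Res}\,dx_1\cdots dx_N/(f_1\cdots f_{N-1})$ of $\omega_C$ has, on such a branch, a pole of order
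$$(N-1)\nu+1-A(v)=2\nu+1-\delta(v).$$
By duality on $C$ there is a fraction $\varphi$ with $F(a)=\sum\operatorname{Res}(a\varphi\omega)$, the sum being over the branches, and $\varphi I\subseteq\mathcal O_{C,0}$. Lemma 2.3 gives the second assertion.

For the first, take $e_{2\nu-1}$ on a branch. Both $e_{2\nu-1}$ and $F$ vanish on $K(I:K)\subseteq K^2$. So for general $\mu$ the functional $F+\mu e_{2\nu-1}$ has rank $d$ and defines a member of $\Omega$ lying on $C$. Its differential has a pole of order at least $2\nu$ on the branch. Hence $2\nu\le2\nu+1-\delta(v)$. ∎

For an $\mathfrak m$-primary ideal $J$ with $2\lambda(J)=d$, put
$$\mathcal Z(J)=\{Z_G\mid G(J^2)=0,\ \operatorname{rk}G=d\}.$$
If $K^2\subseteq I$, then $r=0$ and $Z\in\mathcal Z(K)$. If $J$ varies in an irreducible family with $\lambda(J)$ and $\lambda(J^2)$ constant, the pairs $(J,G)$ form an irreducible variety. Since $\Omega$ is open, we may then assume that $K$ is general in such a family and that $F$ is general in $(K^2)^\perp$.

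**Lemma 2.5.** *Suppose that $K^2\subseteq I$. Let $J\supset K$ be an ideal, $h=\dim J/K$, and let $\nu$ be an integer. There are no arcs $\gamma_1,\dots,\gamma_m$, with $\binom{m-h}2<h$, whose coefficient functionals $e_{j,i}$ satisfy the following:*

1. *$K$ has order at least $\nu$, and $J$ has order at least $\nu-1$, on each arc;*
2. *the $e_{j,\nu-1}$ span $(J/K)^*$;*
3. *$F-\sum_je_{j,2\nu-1}$ vanishes on $JK$.*

*Proof.* The functional in (3) induces a symmetric form $Q$ on $J/K$. Let $P$ be the $m\times h$ matrix of the $e_{j,\nu-1}$. For $u\in k^m$ put
$$M(u)=\begin{pmatrix}\operatorname{diag}(u)&P\\P^T&Q\end{pmatrix}.$$
By (2), $M(0)$ has rank $2h$. Near $0$, the condition $\operatorname{rk}M(u)\le2h$ is the vanishing of a symmetric Schur complement of size $m-h$. These are $\binom{m-h+1}2<m$ equations, so they hold along a curve through $0$. On this curve consider
$$F_u=F+\sum_j\sum_{i\ge2\nu}u_j^{\,i-2\nu+1}e_{j,i}=F'_u+\sum_{u_j\ne0}u_j^{1-2\nu}\operatorname{ev}_{\gamma_j(u_j)} .$$
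Let $m'\ge1$ be the number of nonzero $u_j$. The quadratic form $F'_u(a^2)$ on $J$ is
$$Q+2\sum_{u_j=0}e_{j,\nu-1}e_{j,\nu}-\sum_{u_j\ne0}u_j^{-1}e_{j,\nu-1}^2 .$$
This is a pullback of the Schur complement of the nonzero $u_j$ in $M(u)$, so its rank is at most $2h-m'$. Therefore $\operatorname{rk}F'_u\le2\lambda(J)+2h-m'=d-m'$. Lemma 2.1 now contradicts $Z\in\Omega$. ∎

Suppose that $K\subseteq\mathfrak a_\nu$ is weighted homogeneous. Call a subspace $H\subseteq S_{\nu-1}$ *admissible* if $\mathfrak mH\subseteq K$, and $Hb\subseteq K^2$ for each generator $b$ of $K$ of weight greater than $\nu$.

**Corollary 2.6.** *Let $K^2\subseteq I$, and let $H$ be admissible of dimension $h$. Then neither of the following can hold.*

(a) *For some $m\ge h$ with $\binom{m-h}2<h$, no nonzero element of $HK_\nu$ is singular at $m$ general points of $\mathbb A^N$.*

(b) *The elements of $K_\nu$ singular at two general points form a space of dimension less than $h$.*

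*Proof.* We may take $F$ general. To a point $p$ attach its orbit under the weighted scaling, which is an arc.

In case (a), Terracini's lemma shows that $F|_{HK_\nu}$ is a sum of evaluations at $m$ general points. Apply Lemma 2.5 with $J=K+H$.

In case (b), the closure $\Sigma\subseteq K_\nu^*$ of the sums of two evaluations is a cone of codimension less than $h$. So there is $u\in H\setminus0$ with $uF|_{K_\nu}\in\Sigma$. For fixed $u$ the map $F\mapsto uF|_{K_\nu}$ is surjective, so the pairs $(u,F)$ with this property form an irreducible variety. Hence, for general $F$, we can arrange that $uF|_{K_\nu}$ is a sum of evaluations at two points where $u\neq0$. Rescale these points and apply Lemma 2.5 with $J=K+(u)$ and $m=2$. ∎

By semicontinuity, we may verify (a) and (b) at special points.

## 3. The case $N=4$

Suppose that $N=4$ and $d\le59$, so that $\lambda(K)\le29$. Here $\delta(v)=A(v)-\nu$. If $K$ contained a local coordinate, (1.1) would give $\delta\ge3$. Thus $K\subseteq\mathfrak m^2$.

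**Lemma 3.1.** *Let $v$ be centred at a smooth closed point of a fourfold, and let $\mathfrak d$ be an ideal with $A(v)\le v(\mathfrak d)+1$. In suitable local coordinates $\mathfrak d\subseteq\mathfrak a_j$, where the weights and $j$ are $(1,1,1,1;3)$, $(1,1,1,2;4)$ or $(1,1,2,3;6)$.*

*Proof.* Enlarge $\mathfrak d$ to the valuation ideal. By inversion of adjunction [E–M–Y], $A(v)\ge v(f)+2$ if $f=0$ has a smooth or Du Val hyperplane section through the point. So no element of $\mathfrak d$ has this property. In particular all have order at least $2$, and their quadratic parts are multiples of one square.

If these parts vanish, we are in the first case. Otherwise a general element is $f_0=y^2+g(x)$ in formal coordinates. Modulo $f_0$, every other element is $ya(x)+b(x)$ with $a\in(x)^2$, $b\in(x)^3$. Completing the square in $f_0+s(ya+b)$ leaves $g_s=g+sb-s^2a^2/4$.

If no $g_s$ has a cubic part, we are in the second case. Otherwise, since type $D$ is excluded, all the cubic parts are multiples of one cube $x_3^3$. Since $E_6,E_7,E_8$ are excluded, $g_s$ has weight at least $6$ for the weights $(1,1,2)$. So do $g$, $b$ and $a^2$, which is the third case. ∎

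These three ideals have colengths $15$, $24$ and $41$. Each imposes at least $14$ conditions on $2$-jets and at least $15$ on $3$-jets.

**Proposition 3.2.** *Give suitable linear coordinates $x_1,x_2,x_3,y$ the weights $(1,1,1,2)$. Then $K$ is $\mathfrak m^3$, $\mathfrak a_4$ or $y\mathfrak m^2+\mathfrak m^4$, and $K^2\subseteq I$.*

*Proof.* By Lemma 3.1, $K$ lies in $J=\mathfrak m^3$ or, failing that, in $J=\mathfrak a_4$. On the corresponding ordinary or weighted blow-up $Y$ write $K\mathcal O_Y=J\cdot\mathcal K$. Then $\delta(v)=A_Y(v)-v(\mathcal K)$. If a Rees valuation is centred on a curve, (1.1) shows that $\mathcal K$ vanishes doubly along it.

Let $J=\mathfrak a_4$. As $K\not\subseteq\mathfrak m^3$, the ideal $\mathcal K$ is trivial at the singular point of $Y$. At the other points of the exceptional divisor, $J$ induces all $2$-jets. A Rees valuation centred on a surface, a curve or a point would impose at least $6$, $9$ or $14$ conditions on $J$. But $\dim J/K\le5$. So $K=J$.

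Let $J=\mathfrak m^3$. It induces all $3$-jets, and $\dim J/K\le14$. This excludes points as centres. A curve is excluded too: the cubic parts of elements of $K$ would be singular along it ($10$ conditions at least), and their quartic parts would vanish on it ($5$ more).

Along a surface, some leading quartic of $K$ is nonzero, since otherwise we get $15$ conditions. Hence $v(K)\le v(\mathfrak m^4)$ for every Rees valuation, and $\mathfrak m^4\subseteq K$. Moreover $K$ contains every cubic divisible by the greatest common divisor of its cubics. That divisor has degree at most $1$, since degree $2$ already gives colength $31$.

In the three cases the Rees valuations are among the monomial ones with weights $(1,1,1,1)$ and $(1,1,1,2)$, and they have $\delta=1$. ∎

**Proposition 3.3.** *$K$ is neither $\mathfrak m^3$ nor $\mathfrak a_4$.*

*Proof.* We use Corollary 2.6(a). For $\mathfrak m^3$ let $H$ be the space of quadrics, so $h=10$, and take $m=14$. The claim follows from [A–H].

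For $\mathfrak a_4$ take $H=S_3$, $h=13$, $m=18$. Put twelve of the points on $y=0$. By [A–H], an element of $S_7$ singular at all the points is $y\varphi$, where $\varphi\in S_5$ vanishes at those twelve and is singular at the other six.

Specializing these six to $y=0$ shows that they impose $18+6$ conditions on $S_5$, which has dimension $34$. It also shows that no nonzero element of $S_3$ is singular at them. So the $10$-dimensional space of candidates for $\varphi$ restricts injectively to $y=0$, and twelve general points there force $\varphi=0$. ∎

**Proposition 3.4.** *$K$ is not $y\mathfrak m^2+\mathfrak m^4$.*

*Proof.* Otherwise $d=50$, and every member of $\Omega$ has an integral closure of this form. Take $F$ general. Write $x=(x_1,x_2,x_3)$ and $B=S/K$. The socle of $B$ is
$$H=k[x]_3\oplus y\langle x_1,x_2,x_3,y\rangle.$$
The variety $\mathfrak F(K)$ has two components. One is the blow-up $P$ of $\mathbb P(1,1,1,2)$ at its vertex, on which an element of $K$ acts by its part of weight $4$. The other is a $\mathbb P^3$, on which it acts by its cubic part divided by $y$. We construct a Pfaffian curve through $Z$.

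*Step 1: three minors.* The solutions of $x\times a=0$ in $B^3$, modulo multiples of $x$, are represented by
$$a=a_0+ya_1+y^2a_2\in H^3,$$
with $a_0,a_1,a_2$ of degrees $3,1,0$ in $x$. They form a space of dimension $24+8+3=35$. So the skew form $F(\det(x,a,a'))$ on this space has a nonzero kernel vector $a$.

The functional $a'\mapsto F((x\times a)\cdot a')$ on $B^3$ then factors through $x\times a'$. Since $K/I=B^*$, we can add an element of $K^3$ to $a$ so that the entries of $x\times a$ lie in $I$.

For general $a$, these entries cut out two irreducible curves on $\mathfrak F(K)$. The first, $\Gamma_1\subset P$, is isomorphic to the plane quintic $\det(x,a_0,a_1)=0$, which is general among those through the three zeros of $x\times a_1$. The second, $\Gamma_2\subset\mathbb P^3$, is a general twisted cubic through the point $x=0$.

We check that $a$ is general when $F$ is. Given a general $a$, let $G$ be the sum of the evaluations of the part of weight $7$ at twelve general points of $\Gamma_1$, and of the part of degree $5$ at five general points of $\Gamma_2$. Its skew form is pulled back from a sum of $17$ symplectic planes.

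The five points are general in $\mathbb P^3$, and they determine $(a_1,a_2)$ up to a scalar. The twelve points project to general points of $\mathbb P^2$, and no nonzero section of $T_{\mathbb P^2}(2)$ vanishes at twelve general points. Indeed, sections depend on $23$ parameters, and one vanishing on a curve of degree $1$, $2$ or $3$ has at most $7$, $3$ or $1$ further isolated zeros. So the evaluation map $k^{35}\to k^{34}$ has kernel $\langle a\rangle$, and so does the form of $G$. Thus $F\mapsto\langle a\rangle$ is dominant.

*Step 2: two more Pfaffians.* If $b\in S^3$ and $f=x\cdot b\in I$, then $a\cdot b$ lies in $I:(x)$, which has dimension $3$ modulo $I$. Modulo $\mathfrak mK$, the ideal $I\cap(x)$ has codimension $1$ in $I$. So the elements $f=x\cdot b\in I$ with $a\cdot b\in I$ have codimension at most $4$ in the image of $I$ in $K/\mathfrak mK$.

The restrictions of $K$ to $\Gamma_1$ and $\Gamma_2$ have dimensions at least $15$ and $7$. The functionals on $K/\mathfrak mK$ vanishing on $I$ are the $uF$ with $u\in H$.

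- If $uF$ factors through $\Gamma_1$, it kills $y^2\langle x_1,x_2,x_3,y\rangle$. For general $F$ this forces $u\in k[x]_3$.
- If $uF$ factors through $\Gamma_2$, it kills $k[x]_4$. For general $F$ this forces $u\in\langle y^2\rangle$, as one sees on a sum of $13$ general evaluations in weight $7$.

So the restrictions of $I$ have dimensions at least $5$ and $6$. We can therefore choose $f$ as above that vanishes on neither curve.

Let $\mathfrak c=(x\times a,\ x\cdot b,\ a\cdot b)\subseteq I$. It is the ideal of submaximal Pfaffians of a skew $5\times5$ matrix. Take three general combinations $\psi_i$ of $f$ and the minors, and a general $c\in I$. Then $\mathfrak q=(\psi_1,\psi_2,\psi_3,c)$ has no zero on $\mathfrak F(K)$. Working at the origin, $\mathfrak q$ is a reduction of $K$, and $\mathfrak c$ has height $3$. By [B–E], $\mathfrak c$ is Gorenstein.

*Step 3: the contradiction.* Write $I=(\mathfrak c,c):g$. Lemma 2.3 with $\varphi=g/c$ gives a deformation whose ideal contains $\psi_1$ and $c+tg$. Its geometric generic fibre lies in $\Omega$, so it has an integral closure $y'\mathfrak m_p^2+\mathfrak m_p^4$.

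The initial form of $\psi_1$ is $y$ times a smooth quadric. So the origin is isolated among the triple points of $\psi_1$, which gives $p=0$, and $y'$ is proportional to $y$. Hence $g\in K$.

The minors and $f$ span a four-dimensional subspace of $K/\mathfrak mK$ with base points, so $(\mathfrak c,c)\ne\mathfrak q$. Thus $(\mathfrak c,c)=\mathfrak q:g'$ with $g'\in\mathfrak m$, and $I=\mathfrak q:gg'$. The monomial ideal $K$ has log canonical threshold $5/4>1$. Skoda's theorem ([La], 9.6.21) gives $K\cdot K^2\subseteq\mathcal J(K^4)=\mathcal J(\mathfrak q^4)\subseteq\mathfrak q$. Hence $gg'HK\subseteq\mathfrak q$, that is, $HK\subseteq I$. This contradicts $I:K=K$. ∎

Propositions 3.2–3.4 show that every Gorenstein subscheme of $\mathbb A^4$ of degree at most $59$ is smoothable.

## 4. The case $N=5$: the possible integral closures

Suppose that $N=5$ and $d\le37$, so that $\lambda(K)\le18$. Here $\delta(v)=A(v)-2\nu$. Smoothability does not depend on the embedding ([C–N1], Lemma 2.2), so $K\subseteq\mathfrak m^2$ by Section 3.

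**Lemma 4.1.** *Let the centre of $v$ on a smooth fivefold have codimension $c$ and ideal $\mathfrak n$. Suppose that $A(v)\le2v(\mathfrak d)+1$. At the generic point of the centre the following hold, for suitable $z,z'\in\mathfrak n$.*

(i) *If $c\ge4$, then $\mathfrak d\subseteq(z)+\mathfrak n^2$.*

(ii) *If $c=5$ and $\mathfrak d\not\subseteq\mathfrak n^2$, then $\mathfrak d\subseteq(z,z'^2)+\mathfrak n^3$.*

*Proof.* If $\mathfrak d$ contains two independent coordinates, then $A(v)\ge2v(\mathfrak d)+c-2$. This proves (i).

If (ii) fails, then in formal coordinates $\mathfrak d$ contains $z$ and $f=u_1u_2+g(u_3,u_4)$. Applying (1.1) to $z,f,u_2,u_3,u_4$ gives $A(v)\ge2v(\mathfrak d)+2$. ∎

In a list of generators, a symbol such as $x^2y$ stands for all monomials of that shape.

**Proposition 4.2.** *After a change of coordinates, $K$ has one of the following types.*

(I) *$K=(W)+\mathfrak m^3$, where $W$ is a space of quadrics.*

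(II) *$K=(W)+\mathfrak b$ in coordinates $x,y_1,\dots,y_4$, where $W\subseteq k[y]_2$ and $\mathfrak b=(x^4,x^2y,xy^2,y^3)$.*

(III) *In coordinates $x_1,x_2,y_1,y_2,y_3$ of weights $(1,1,2,2,2)$, $K$ is one of*
$$(f)+\mathfrak a_4,\qquad(zx_1,zx_2)+\mathfrak a_4,\qquad(zx_1,zx_2)+\mathfrak a'_4 .$$
*Here $f\in S_3$ and $z\in S_2$ are nonzero, and $\mathfrak a_4'$ is spanned by the monomials of $\mathfrak a_4$ other than $y_3^2$. In the last case $z$ does not involve $y_3$.*

(IV) *In coordinates $x,y_1,\dots,y_4$, $K$ is $(x^3,y)^2$ or $(y_1,y_2)(x^2,y)+(x^5,x^3y,xy^2,y^3)$.*

*Proof.* Let $Y$ be the blow-up of the origin, and $t$ a local equation of its exceptional divisor $E=\mathbb P^4$. Write $K\mathcal O_Y=t^2\mathcal K$, so that $\delta(v)=A_Y(v)-2v(\mathcal K)$. Let $W$ be the space of quadratic parts of $K$.

Call a Rees valuation *deep* if $\nu>3v(\mathfrak m)$. If there is none, $K$ has type (I). Both $W$ and the leading cubics of $K$ vanish on the centre of a deep valuation. Several cases will lead to the following condition.

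$(*)$ For weights $(1,1,2,2,2)$ we have $K\subseteq\mathfrak a_3$, and either $\dim K_3\le1$ or $K_3=z\langle x_1,x_2\rangle$ with $z\in S_2$.

*Step 1: a deep centre of positive dimension.* It imposes at most $12$ conditions on quadrics and cubics together. So it is a line or a conic. For a conic, $W$ would consist of all quadrics through it, against Lemma 4.1(i). So it is a line $y_1=y_2=y_3=0$, and $K\subseteq\mathfrak a_3$.

If $K_3\subseteq k[x]$, then $W\subseteq k[y]$ and $\lambda(K)\ge6+9+4$, which is too large. So some element of $K_3$ involves $y$. By Lemma 4.1(i), all elements of $K_3$ are proportional over $k(x_1,x_2)$. This gives $(*)$.

*Step 2: all deep centres are points.* At such a point $p$ the ideal $\mathfrak m^2$ induces all $2$-jets. The alternative in Lemma 4.1(ii) would give $\lambda(K)\ge6+14$. So $\mathcal K$ vanishes doubly at $p$. If $p$ is the direction of the $x$-axis, this says that $K\subseteq(x^2,y)^2$.

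If there are two such points, take them to be the $x_1$- and $x_2$-directions. Then $K\subseteq\mathfrak a_3$ and $K_3\subseteq x_1x_2\langle x_1,x_2\rangle$, so $(*)$ holds.

*Step 3: a single deep centre $p$.* Use the weights $(1,2,2,2,2)$. Then $K\subseteq\mathfrak a_4=(x^2,y)^2$, which has colength $12$. So $K_4$ has codimension at most $6$ in the space of quadrics in $x^2,y_1,\dots,y_4$. These are coordinates on the exceptional divisor $E'$ of the blow-up $Y'$ of $p$. The weak transform $\mathcal K'$ restricts on $E'$ to the ideal generated by $K_4$, and $\delta(v)=A_{Y'}(v)-2v(\mathcal K')$.

Let $v\neq\operatorname{ord}_{E'}$ be any Rees valuation centred at $p$, and consider its centre in $E'$. A threefold imposes at least $10$ conditions on $K_4$. By Lemma 4.1, a curve imposes at least $7$, and a point where $\mathcal K'$ does not vanish doubly imposes at least $9$. Two possibilities remain.

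- The centre is a point where $\mathcal K'$ vanishes doubly. If $x^2\neq0$ there, a substitution $y_i\mapsto y_i+c_ix^2$ gives $K\subseteq(x^3,y)^2$, and equality holds by colength. If $x^2=0$ there, we may assume that $K_4$ does not involve $y_4$. Then $(*)$ holds with $(x_1,x_2)=(x,y_4)$ and $z=y_4^2$.
- The centre is a surface. By colength it is a plane, $K_4$ consists of all quadrics containing it, and $K\supseteq\mathfrak a_5$. If the plane is not in $x^2=0$, we get the second ideal of (IV). Otherwise $K$ has type (II) with $W=y_1\langle y_1,\dots,y_4\rangle$.

If there is no such $v$, then $v(\mathfrak b)\ge\nu$ for all Rees valuations, and $K$ has type (II).

*Step 4: $(*)$ implies (III).* We have $\lambda(\mathfrak a_4)=19$. So we get one of the first two ideals of (III), unless $\dim K_3=2$ and $K\cap\mathfrak a_4$ has colength one in $\mathfrak a_4$. In that case $K\supseteq\mathfrak a_5$. As $K$ is integrally closed, $K_4$ is the hyperplane of forms vanishing at some point $p$ of $\mathbb P(1,1,2,2,2)$.

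Suppose that $x(p)\ne0$. We may assume that $K_4$ contains every monomial except $x_1^4$. Choose a Rees valuation with $4a<\nu$, where $a=v(x_1)$. Then $A(v)\ge a+(\nu-3a)+3(\nu-2a)$, so $\delta\ge2$, which is impossible.

So we may assume that $K\cap\mathfrak a_4=\mathfrak a_4'$, and that $K$ contains $zx_1+\alpha y_3^2$ and $zx_2$. Choose a Rees valuation with $2b<\nu$, where $b=v(y_3)$. Then $v(y_1),v(y_2)\ge\nu-b$ and $v(x_i)\ge\nu/4$.

If $z$ involves $y_3$, then $v(z)=b$. So $v(x_2)\ge\nu-b$, and $\delta\ge v(x_1)+\nu-2b\ge2$. If $z$ does not involve $y_3$ and $\alpha\ne0$, apply (1.1) to $x_1,x_2,y_1,y_2,zx_1+\alpha y_3^2$. It gives
$$\delta\ge(v(x_1x_2)-b)+(\nu-2b)\ge2.$$
Both are impossible, so $K$ is the third ideal of (III). ∎

Let $V$ be the space of all linear forms in type (I), and $V=\langle y_1,\dots,y_4\rangle$ in type (II).

**Proposition 4.3.** *In types* (I) *and* (II), *$W$ is one of the following:*

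(a) *$V^2$;*

(b) *$\langle y_1,y_2\rangle V$;*

(c) *$y_1V+\langle q\rangle$, with $q\notin y_1V$;*

(d) *the quadrics containing two planes, or a double plane, of one ruling of a quadric of rank $4$;*

(e) *the conics in $y_1,y_2,y_3$ containing a scheme of length at most $2$;*

(f) *$y_1V$;*

(g) *in type* (I) *only: $y_1\langle y_1,y_2,y_3\rangle$, or the span of the minors of a $2\times3$ matrix of linear forms that drops rank in codimension $2$.*

*Proof.* By colength, $\dim W\ge3$ in type (I) and $\dim W\ge4$ in type (II). Let $q\in W$ be general, and let $Q\subset E$ be its zero locus.

Suppose that $\operatorname{rk}q\le2$. By Bertini's theorem, either $W=\langle y_1,y_2\rangle^2$, which falls under (g), or $W=y_1V'$. In type (II) we must have $V'=V$. In type (I), outside (f) and (g), the space $V'\neq V$ contains three forms independent modulo $y_1$. Take a Rees valuation with $v(y_1)+v(\mathfrak m)<\nu$. Then $s=v(V')\ge\nu-v(y_1)>v(\mathfrak m)$, so
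$$A(v)\ge v(y_1)+3s+v(\mathfrak m)\ge\nu+3v(\mathfrak m)+2\ge2\nu+2,$$
a contradiction.

Suppose that $\operatorname{rk}q\ge3$. Consider a Rees valuation other than $\operatorname{ord}_E$ and $\operatorname{ord}_{E'}$. By Step 3 above it is not centred at $p$. So $\mathcal K$ is generated by $t$ and $W$ at the generic point of its centre. By Lemma 4.1 that centre is a surface, or it is the singular line of $Q$ and $\operatorname{rk}q=3$.

If such a line occurs, then $W\subseteq k[y_1,y_2,y_3]$, because $q$ is general. Being integrally closed, $W$ consists of all conics through a divisor of degree at most $3$ on a smooth conic. This gives (e) or (g).

Otherwise $W$ consists of all elements of $V^2$ containing the fixed divisor $D$ of $W$ on $Q$. The residual system moves. From the class group of a quadric of rank $3$, $4$ or $5$, we see that $D$ is zero, a plane, a hyperplane section, two planes of one ruling, or residual to a plane in a quadric section. These give (a), (b), (c), (d) and (g). ∎

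**Proposition 4.4.** *We have $K^2\subseteq I$.*

*Proof.* *Step 1: the cases with $\delta\ge1$.* These follow from Proposition 2.4.

In type (IV), $K$ contains $y_1y_3$ and $y_2y_4$, so $\delta\ge v(x)\ge1$.

In type (III), $K$ contains $y_1y_3$, $y_2^2$, $x_i^4$ and $x_1^2y_j$, so $A(v)\ge2\nu$. Equality forces $v(x_i)=\nu/4$ and $v(y_j)=\nu/2$. By (1.1) it also gives $v(u\,\partial\varphi/\partial u)\ge v(\varphi)$ for each coordinate $u$ and each $\varphi$, so $v$ is monomial. This contradicts $K_3\ne0$.

In types (I) and (II) with $\operatorname{rk}q\ge3$, the divisors $E$ and $E'$ have $\delta=1$. At a surface, $t$ and $q$ are two of three local parameters, so $\delta\ge1$. At the singular line of $q=y_1y_2+y_3^2$, apply (1.1) to $t,q,y_2,y_3$.

*Step 2: the remaining ideals of colength $18$.* These are (IIf), and (Ig) with $W=\langle y_1,y_2\rangle^2$ or $W=y_1V'$, where $V'=\langle y_1,y_2,y_3\rangle$. Here $r\le1$. If $r=1$, then $F(ab)=e(a)e(b)$ on $K$. The functional $e$ vanishes on $I+\mathfrak mK$ and satisfies the quadratic equations of $\mathfrak F(K)$. We show that $e\in\mathfrak F(K)$, which is absurd since $I$ is a reduction of $K$.

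In (Ig), $e$ acts on cubics by evaluation at a vector $p$, possibly zero, with $W(p)=0$. If $W=\langle y_1,y_2\rangle^2$, or if $V'(p)=0$, then $e|_W$ is a limit of evaluations at vectors $a$. Use the arcs $t^2p+t^3a$. If $V'(p)\ne0$, the identities $(y_1u)(u's)=(y_1u')(us)$, with $s$ a quadric, give $e(y_1u)=c\,u(p)$ for a constant $c$. Use the arc $tp+t^2a$ with $y_1(a)=c$.

In (IIf) the Rees valuations have weights $(1,2,2,2,2)$, with $\delta=1$, and $(1,2,1,1,1)$, with $\delta=0$. Use the second weights. By Proposition 2.4, $e$ factors through $K_3=\langle y_2,y_3,y_4\rangle S_2$. The Segre and Veronese relations give $e(y_is)=c_is(p)$ for a point $p$, where $(y_2,y_3,y_4)(p)$ is a multiple of $(c_2,c_3,c_4)$. Such a functional is a limit of evaluations.

*Step 3: case* (If). Rename the coordinates $x_1,\dots,x_4,y$, with weights $(1,1,1,1,2)$. Then $K=\mathfrak a_3$ has colength $16$, so $r\le5$. Suppose that $r>0$.

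The Rees valuations are the order, with $\delta=1$, and the weighted order, with $\delta=0$. By Proposition 2.4 the form on $K$ factors through $S_3$. Its radical $R\subset S_3$ contains $I_3$. As $I$ is a reduction of $K$, the space $R$ has no zero with $x\ne0$. For the same reason the quadratic parts of $I$ span $yV$, so $R$ contains elements $yx_i-c_i(x)$ for $i=1,\dots,4$.

Let $T=k[x]/\mathfrak g$ be the graded Gorenstein algebra of $F|_{k[x]_6}$, and let $h_i$ be its Hilbert function. Then $h_3=r$, and $R$ is spanned by $\mathfrak g_3$ and the $yx_i-c_i$. The minors $x_ic_j-x_jc_i$ lie in $\mathfrak g_4$. To reach a contradiction it suffices to find a common zero in $\mathbb P^3$ of $\mathfrak g_3$ and these minors.

Let $\ell$ be a general linear form and $b_i=\dim(T/\ell T)_i$. Green's restriction theorem ([B–H], 4.2.12) gives $b_3\le1$, with $b_3=0$ if $r\le3$. Hence $b_4\le b_3$. Duality gives $h_2=h_4=r-b_3+b_4$.

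- If $b_3=0$, then $\ell\colon T_3\to T_4$ is bijective, and the operators $x_i/\ell$ on $T_3=\ell T_2$ commute. A common eigenvector of their transposes gives a zero of $\mathfrak g_4$.
- If $b_3=b_4=1$, Gotzmann's persistence theorem ([B–H], 4.3.3) gives a zero of $\mathfrak g_4$ on $\ell=0$.
- If $b_3=1$ and $b_4=0$, then $(h_2,h_3)$ is $(3,4)$ or $(4,5)$, which is maximal growth. By persistence, the ideal $(\mathfrak g_2)$ contains $\mathfrak g_3$, vanishes on a line $L$, and has codimension $r+1$ in degree $4$. So $\dim\mathfrak g_4|_L\le2$. Let $L$ be $x_3=x_4=0$. If $c_j|_L\ne0$ for $j=3$ or $4$, then $\mathfrak g_4|_L=c_j\langle x_1,x_2\rangle$, which has a zero. Otherwise at most one minor is nonzero on $L$, and we take a zero of it. ∎

## 5. The case $N=5$: smoothability

We now exclude all the ideals found in Section 4.

**Proposition 5.1.** *$K$ has type* (If) *or* (Ig).

*Proof.* We may take $K$ general in any irreducible family on which $\lambda(K)$ and $\lambda(K^2)$ are constant. This applies to three kinds of families.

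- In (c) and in (d), the Hilbert function of $(W)$ and $\dim W^2$ are constant, and they determine $\lambda(K^2)$. So in (d) we take $W=\langle y_1,y_2\rangle\langle y_3,y_4\rangle$, and in (Ic) we take $q$ of rank $4$ modulo $y_1$.
- For the first ideal of (III), $K^2=\langle f^2\rangle\oplus fS_4\oplus\mathfrak a_8$. So we take $f$ general.
- For the other two, $K^2=K_3^2\oplus K_3K_4\oplus(K\cap\mathfrak a_4)^2$, whose colength does not depend on $z$. So we take $z$ general, and then $z=y_1$ after a change of coordinates.

*Step 1: applications of Corollary 2.6(a).* The weights in the table are those of $x,y_1,\dots,y_4$. The generators of weight greater than $\nu$ are monomials, and admissibility is checked directly on them.

| | $K$ | weights | $\nu$ | $H$ | $h$ | $m$ |
|---|---|---|---|---|---|---|
| 1 | $(x^n,y)^2$, $n\le3$ | $1,n,n,n,n$ | $2n$ | $x^{n-1}\langle x^n,y_1,\dots,y_4\rangle$ | 5 | 8 |
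| 2 | (Ib) | $1,2,2,1,1$ | 3 | $\langle x,y_3,y_4\rangle^2$ | 6 | 9 |
| 3 | (Id) | $1,2,2,1,1$ | 3 | $\langle y_3,y_4\rangle\langle x,y_3,y_4\rangle$ | 5 | 8 |
| 4 | (IIb), (IId) | $1,2,2,1,1$ | 3 | $\langle y_3,y_4\rangle^2$ | 3 | 5 |
| 5 | second of (IV) | $1,3,3,2,2$ | 5 | $x^2\langle x^2,y_3,y_4\rangle$ | 3 | 5 |
| 6 | (IIc), (IIf) | $1,2,2,2,2$ | 4 | $x\langle x^2,y_1\rangle$ | 2 | 4 |

Line 1 covers (Ia), (IIa) and the first ideal of (IV). It follows from [A–H] for cubics on $\mathbb P^4$.

In lines 2–5 set $x=1$. An element of $HK_\nu$ becomes $\varphi+y_1\psi_1+y_2\psi_2$, with $\varphi,\psi_i\in k[y_3,y_4]$. At a singular point, $\varphi=\psi_1=\psi_2=0$ and $d\varphi+y_1d\psi_1+y_2d\psi_2=0$.

In lines 3 and 4 the $\psi_i$ lie in spaces of dimension $7$ and $4$ respectively, so they vanish. In line 3, $\varphi$ is a quintic with eight general double points, hence zero. In line 4 it is a quintic with a triple point and five general double points. It contains the five conics through the triple point and four of the others, hence it is zero.

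In lines 2 and 5 the degrees of $(\varphi,\psi_i)$ are $(5,3)$ and $(3,2)$. So $\psi_i=c_i\psi$, where $\psi$ defines the unique cubic, respectively conic, through the $m$ points. The curve $\varphi=0$ is tangent to it at these points, so $\varphi=\chi\psi$ by Bézout's theorem. Then $\chi+c_1y_1+c_2y_2$ vanishes at $m$ general points. It lies in a space of dimension $8$, respectively $5$, so it is zero.

In line 6 an element is $x(\varphi+\sum_{i\ge2}y_i\psi_i+\ell q)$. Here $q\in k[y_2,y_3,y_4]$, possibly zero, and $\varphi,\psi_i,\ell$ are forms of degrees $3,2,1$ in $x^2,y_1$. Three double points with $y_2=y_3=y_4=0$ force $\varphi=\psi_i=0$. A fourth, general one forces $\ell q=0$.

*Step 2: applications of Corollary 2.6(b).* In case (e), give $y_1,y_2,y_3$ weight $3$, and give weight $2$ to the other coordinates $x_1,x_2$. In type (II) these are $x_1=x$ and $x_2=y_4$. Let $L\subseteq\langle y_1,y_2,y_3\rangle$ be the space of forms vanishing on the base scheme. Then $H=x_2L$ is admissible for $\nu=6$, and $h=\dim W-3$.

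An element of $K_6$ is a binary cubic plus an element of $W$. If it is singular at two general points, it is a multiple of the square of a general linear form in $y$. Such elements form a space of dimension $1<h$ if $\dim W=6$, and $0<h$ otherwise.

For the last two ideals of (III), with $z=y_1$, use the weights $(1,1,3,2,2)$ and $\nu=4$. The spaces
$$H=k[x]_3\oplus\langle x_1,x_2\rangle\langle y_2,y_3\rangle,\qquad H=k[x]_3\oplus\langle x_1,x_2\rangle y_2$$
are admissible, of dimensions $8$ and $6$, while $K_4$ has dimension $16$ and $15$. Two double points with $y=0$ impose $10$ conditions on $K_4$. This leaves $6<8$ and $5<6$.

*Step 3: case* (Ic) *and the first ideal of* (III). Both have the form $K=(f)+\mathfrak a_\nu$ with $f\in S_{\nu-1}$. For (Ic), use coordinates $x_1,\dots,x_4,y$ of weights $(1,1,1,1,2)$, with $\nu=3$, $f=q(x)$ and $H=k[x]_2$. For (III), take $\nu=4$ and $H=S_3$. In both cases $J=K+H$ has $h=9$.

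We claim that an element of $HS_\nu$ whose restriction to $f=0$ is singular at $13$ general points is divisible by $f$.

Granting this, Terracini's lemma writes $F|_{HS_\nu}$ as a sum of evaluations at $13$ general points $p_j$ of $f=0$. These points impose independent conditions on $S_\nu$, so there is $f'\in S_\nu$ with $F((f+f')H)=0$. Choose arcs on $f+f'=0$ with weighted leading terms $p_j$. Since $JK=K^2+(f+f')H+HS_\nu$, they contradict Lemma 2.5.

For (III), we prove the claim by specializing $f$ to a product of three distinct linear forms in $x$. An element of $S_7$ gives a cubic surface on each of the three components of $f=0$ in $\mathbb P(1,1,2,2,2)$. Put $5$, $4$ and $4$ points on them. The first cubic vanishes by [A–H]. The other two then have the same section by the common plane $x=0$.

A cubic surface with four general nodes contains the six lines joining them. So this section passes through the vertices of two general complete quadrilaterals. No plane cubic does so: if the quadrilaterals share a side, the cubic contains that side and leaves a conic through six general points. Hence both surfaces contain the plane. The residual quadrics have four general double points, so they vanish.

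For (Ic), take three general plane sections $C_1,C_2,C_3$ of the quadric surface. Choose three general points on $C_1$, four on $C_2$ and three on $C_3$. Add both points of $C_1\cap C_2$ and one point of $C_1\cap C_3$. Give all thirteen general $y$-coordinates. Our element is $\varphi+y\psi$, and we divide successively by the three planes.

- On $C_1\cong\mathbb P^1$ the degrees of $\varphi,\psi$ are $(10,6)$, with six double points.
- On $C_2$ they are $(8,4)$, with four double points and two simple points.
- On $C_3$ they are $(6,2)$, with three double points and one simple point.

In the first two steps, dividing by the equation of the double points leaves $\chi+cy$, with $\chi$ a binary quartic. It vanishes at six points with general $y$-coordinates, so it is zero. In the third step $\psi=0$, and then $\varphi=0$. The final quotient lies in $S_2/\langle q\rangle$, of dimension $10$. It vanishes at the first ten points, which impose independent conditions. This proves the claim. ∎

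**Proposition 5.2.** *$K$ does not have type* (Ig).

*Proof.* Otherwise $d=36$, and all members of $\Omega$ have this type. For any net of quadrics $W$, a functional on $S/\mathfrak m^6$ kills $((W)+\mathfrak m^3)^2$ if and only if it kills $W^2$ and $WS_3$. Here we use the standard grading, and $\dim S/\mathfrak m^6=252$.

Determinantal nets depend on $18$ parameters, with $\dim W^2\ge5$ and $\dim WS_3=75$. The other nets in (g) depend on $8$ parameters, with $\dim W^2=6$ and $\dim WS_3=65$. So the functionals defining members of $\Omega$ at the origin depend on at most $190$ parameters.

Now consider all pairs $(W,G)$ with $G(W^2)=G(WS_3)=0$, inside a smooth variety of dimension $36+252$. The conditions are $6$ equations from $\operatorname{Sym}^2W$ and $105$ from $W\otimes S_3$. The latter vanish identically on the image of the Koszul map $\Lambda^2W\otimes S_1\to W\otimes S_3$. Its kernel consists of triples of linear forms proportional to a basis of $W$, so it has dimension at most $1$.

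Locally $97$ equations therefore suffice, and the pairs near ours depend on at least $191$ parameters. They define members of $\Omega$.

It remains to see that each $G$ occurs with finitely many $W$. Since $I_G$ is a reduction of an ideal of type (Ig), it has at least two independent quadratic parts. So $(I_G+\mathfrak m^3)/I_G$ is isotropic of dimension at least $17$ in a nondegenerate space of dimension $36$. It lies in at most two maximal isotropic subspaces, and $((W)+\mathfrak m^3)/I_G$ is one of them. Thus $191\le190$, which is absurd. ∎

**Proposition 5.3.** *$K$ does not have type* (If).

*Proof.* Otherwise $d=32$, and all members of $\Omega$ have this type. Use coordinates $x_1,\dots,x_4,y$ of weights $(1,1,1,1,2)$. Then $K=\mathfrak a_3$, and $K^2$ is spanned by the monomials of $\mathfrak a_6$ other than $y^3$. So $\lambda(K^2)=167$. Counting the support and the choice of $y$,
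$$\dim\Omega\le5+4+167-32=144 .$$
Take $F$ general, and let $G$ be obtained from $F$ by replacing its value at $y^3$ with $0$.

*Step 1: $Z_G$ is smoothable.* No nonzero element of $S_5$ is singular at $16$ general points. Indeed, put $14$ of them on $y=0$. By [A–H] the element is $y\varphi$, where $\varphi\in S_3$ vanishes at those points and is singular at the other two. The elements of $S_3$ singular at two general points form a space of dimension $14$ that restricts injectively to $y=0$. Hence $\varphi=0$.

So $G|_{S_5}$ is a sum of $16$ general evaluations. Thus $G$ has rank $32$, with weighted Hilbert function $(1,4,11,11,4,1)$. The proof of Lemma 2.5, with $J=\mathfrak a_2$, $h=11$ and $m=16$, shows that $Z_G$ is smoothable.

*Step 2: a large locus through $Z_G$.* Let $\mathcal N$ be the locus of schemes $X$ for which $k[x]\to\mathcal O_X$ is not surjective. For $Z_G$ the cokernel is spanned by $y$. As a $k[x]$-module, $S/I_G$ has generators $1,y$. Its relations are four of the form $x_iy=c_i(x)$, together with generators of $I_G\cap k[x]$.

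The last ideal needs at most $13$ generators. To see this, write the general quintic functional $G|_{k[x]_5}$ as a sum of evaluations on a set $\Gamma$ of $14$ general points of $\mathbb P^3$. By [B–G], with $T=k[x]$, the ideal of $\Gamma$ has the resolution
$$0\to T(-6)^4\to T(-4)^3\oplus T(-5)^6\to T(-3)^6\to I_\Gamma\to0 .$$
The apolar ideal of the quintic, modulo $I_\Gamma$, is a shift of the canonical module of $\Gamma$. So it is generated by $6+4$ cubics. The initial ideal of $I_G\cap k[x]$ differs from it only by the loss of one cubic. Hence nine cubics and at most four quartics generate it.

These $17$ relations lift to the universal family near $Z_G$. Their coefficients of $y$ cut out the support of the cokernel in the product of the Hilbert scheme with $\mathbb A^4$. This support is finite over $\mathcal N$. By Step 1, $\mathcal N$ has dimension at least $160+4-17=147$ at $Z_G$.

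*Step 3: transport to $Z_F$.* Let $G'$ be near $G$, with $X=Z_{G'}\in\mathcal N$. There is a unique $w\in\mathcal O_X$ with $G'(wk[x])=0$ and $G'(wy)=1$. It is a common eigenvector of the $x_i$. So the self-adjoint operator $\theta\colon a\mapsto G'(wa)w$ commutes with them.

Replace multiplication by $y$ with $y+F(y^3)\theta$, keeping the $x_i$, the bilinear form and the vector $1$. This defines a new functional of rank at most $32$. Since $\theta(1)=0$, the vectors $y\cdot1$ and $w$ are unchanged, so the operation can be reversed wherever the new rank is $32$.

For $G'=G$, the functional $wG$ is the coefficient of $y$. So the operation changes only the value at $y^3$, and it returns $F$. Therefore the Hilbert scheme has dimension at least $147$ at $Z_F$. Since $\Omega$ is open, this contradicts $\dim\Omega\le144$. ∎

*Proof of the Main Theorem.* Every finite subscheme of $\mathbb P^N$ lies in an affine chart. So it suffices to exclude a minimal nonsmoothable Gorenstein subscheme of $\mathbb A^N$ in the stated degrees. For $N=4$ this was done in Section 3. For $N=5$, Propositions 4.2–4.4 list the possible integral closures, and Propositions 5.1–5.3 exclude them all. ∎

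**Remark 5.4.** For any $N$, Lemma 2.2 shows that a minimal nonsmoothable Gorenstein scheme of degree $d$ has embedding dimension at most $d/2-1$. So in characteristic $0$ the Main Theorem also recovers the irreducibility for $d\le13$ and all $N$ proved in [C–N1], [C–N2] and [C–J–N].

For $N=5$ and $38\le d\le41$, Section 2 still applies. One must then allow colengths $19$ and $20$, and the rank $r$ can be as large as $9$. The Hilbert functions $(1,5,13,13,5,1)$ and $(1,5,14,14,5,1)$ occur in this range. We have not completed this analysis.

**Question 5.5.** Is $42$ the least degree for which $\mathcal Hilb^G_d(\mathbb P^5)$ is reducible?

## References

[A–H] J. Alexander, A. Hirschowitz, *Polynomial interpolation in several variables*, J. Algebraic Geom. 4 (1995).

[B–G] E. Ballico, A. V. Geramita, *The minimal free resolution of the ideal of $s$ general points in $\mathbb P^3$*, CMS Conf. Proc. 6 (1986).

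[B–H] W. Bruns, J. Herzog, *Cohen–Macaulay rings*, revised edition, Cambridge, 1998.

[B–E] D. Buchsbaum, D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977).

[B–B] W. Buczyńska, J. Buczyński, *Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes*, arXiv:1012.3563.

[C–J–N] G. Casnati, J. Jelisiejew, R. Notari, *Irreducibility of the Gorenstein loci of Hilbert schemes via ray families*, Algebra Number Theory 9 (2015), arXiv:1405.7678.

[C–N1] G. Casnati, R. Notari, *Irreducibility of the Gorenstein locus of the punctual Hilbert scheme of degree 10*, arXiv:1003.5569.

[C–N2] G. Casnati, R. Notari, *On the Gorenstein locus of the punctual Hilbert scheme of degree 11*, J. Pure Appl. Algebra 218 (2014).

[E–M–Y] L. Ein, M. Mustaţă, T. Yasuda, *Jet schemes, log discrepancies and inversion of adjunction*, Invent. Math. 153 (2003).

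[I–K] A. Iarrobino, V. Kanev, *Power sums, Gorenstein algebras, and determinantal loci*, Lecture Notes in Math. 1721, Springer, 1999.

[Je1] J. Jelisiejew, *Local finite dimensional Gorenstein $k$-algebras having Hilbert function $(1,5,5,1)$ are smoothable*, arXiv:1212.0522.

[Je2] J. Jelisiejew, *Open problems in deformations of Artinian algebras, Hilbert schemes and around*, arXiv:2307.08777, version of 2026.

[La] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.

[Re] M. Reid, *Canonical 3-folds*, Journées de Géométrie Algébrique d'Angers, 1980.

[S–H] I. Swanson, C. Huneke, *Integral closure of ideals, rings, and modules*, Cambridge, 2006.
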